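\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem*{theom}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bo}{\mathfrak b}
\newcommand{\s}{\mathfrak s}
\newcommand{\q}{\mathfrak q}
\newcommand{\jj}{\mathfrak j}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bP}{\mathbf P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
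\newcommand{\Int}{\operatorname{Int}}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}

\begin{document}
\title{Spin modules and Weyl modules: The queer current case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension and the character of every local Weyl module for the queer current superalgebra $\q(2)\otimes\C[t]$. The dimension is a power of two times a product of Pell numbers, and it depends on the support. The main step holds for every simple Lie algebra $\g$. A local Weyl module for the centrally extended supersymmetric current algebra of $\g$ has the character of a tensor product of a spin module and a local Weyl module with trivial central character. For $\q(n)\otimes\C[t]$ we deduce which local Weyl modules are non--zero, and we compute their multiplicities along the simple root strings through the highest weight.
\end{abstract}

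\maketitle \thispagestyle{empty}

\section{Introduction}
Local Weyl modules are the universal finite--dimensional highest weight modules for loop and current algebras. Chari and Pressley introduced them in \cite{CP01} and computed their dimensions for $\fsl_2$. For the other simple Lie algebras the dimensions and characters were found in \cite{CL06}, \cite{FoL07} and \cite{Na12}. The character depends only on the classical highest weight, and not on the points at which the module is supported.

For Lie superalgebras, Weyl modules were defined in \cite{CLS19} and \cite{BCM19}. Characters were computed for $\mathfrak{osp}(1|2)$ in \cite{FM17}, \cite{Ku18}, and for $\fsl(1|2)$ in \cite{BrCM}. These papers do not cover the queer superalgebra $\q(n)$, and the extension to this case is the first of the further directions listed in \cite{CLS19}. Nayak \cite{Nay} defined local Weyl modules for $\q(n)$, proved that they are finite--dimensional and established a tensor product property. To our knowledge the literature contains no formula for their dimensions or characters, even for $n=2$.

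Two features distinguish the queer case. The highest weight space is a Clifford module. Moreover, the central currents need not act by evaluation at points: they may involve derivatives of any order. In this paper we solve the problem for $\q(2)$ with no restriction on the highest weight.

A highest weight for $\q(n)[t]=\q(n)\otimes\C[t]$ is an $n$--tuple $\psi=(\psi_1(u),\dots,\psi_n(u))$ of rational functions vanishing at infinity. We write $W(\psi)$ for the local Weyl module and $H(\psi)$ for the Clifford module which generates it. Define Laurent polynomials by
\[
F_0=1,\qquad F_1=x+x^{-1},\qquad F_m=(x+x^{-1})F_{m-1}+F_{m-2}.
\]
Their values at $x=1$ are the Pell numbers $1,2,5,12,29,\dots$.

\begin{theom}
Let $n=2$, and let $D$ be the monic denominator of $\psi_1+\psi_2$ in lowest terms. Then $W(\psi)\neq0$ if and only if $\psi_1-\psi_2=P'/P$ for a monic polynomial $P$ divisible by $D$. If $P/D=\prod_z(u-z)^{m_z}$, then the $\fsl_2$--character of $W(\psi)$ is
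\[
\ch W(\psi)=\dim H(\psi)\cdot(x+x^{-1})^{\deg D}\prod_{z\in\C}F_{m_z}.
\]
\end{theom}

The main step works in every type. For a simple Lie algebra $\g$ let $\s(\g)=\g\oplus\bar\g\oplus\C K$, where $\bar\g$ is an odd copy of $\g$ and two odd elements bracket into the centre through the invariant form. The derived algebra of $\q(2)$ is $\s(\fsl_2)$. A highest weight for $\s(\g)[t]$ is a pair $(\varphi,\kappa)$, where $\varphi$ is a highest weight for $\g[t]$ and the rational function $\kappa$ is the central character. We write $\varphi_{\bP}$ for the highest weight with Drinfeld polynomials $\bP=(P_i)$.

\begin{theom}
Let $\g$ be any simple Lie algebra, and let $D$ be the denominator of $\kappa$. The local Weyl module $W(\varphi,\kappa)$ is non--zero if and only if $\varphi=\varphi_{\bP}$ and $D$ divides every $P_i$. In this case
\[
\ch W(\varphi_{\bP},\kappa)=\ch S(\kappa)\cdot\ch W(\varphi_{\bP/D},0),
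\]
where $S(\kappa)$ is the spin module of the quadratic space $\bar\g\otimes\C[t]/(D)$.
\end{theom}

Thus the character does not change when the poles of $\kappa$ collide with each other or with the rest of the support. Other collisions do change it, as the first theorem shows.

We prove the second theorem by two inequalities. For the upper bound we filter the module by the radical of the Clifford form. On the associated graded module we then subtract from each current its quadratic expression in the Clifford algebra. This subtraction is the decoupling of free fermions used by Kac and Todorov \cite{KT85}. The lower bound is a form of the fusion product of Feigin and Loktev \cite{FL99}. Playing defining relations against a fusion product is the strategy of \cite{CL06} and \cite{FoL07}.

For $\g=\fsl_2$ and $\kappa=0$ we compute the character directly. For modules supported at one point, the answer matches the two--row part of the superspace coinvariant ring under the Schur--Weyl correspondence of \cite{FL04}. That ring was determined by Rhoades and Wilson \cite{RW24} and by Murai, Rhoades and Wilson \cite{MRW}. We therefore do not claim this ingredient as new, although our proof is independent of theirs.

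For $n\geq3$ we obtain only part of the character.

\begin{theom}
The $\q(n)[t]$--module $W(\psi)$ is non--zero if and only if all the $\q(2)[t]$--modules $W(\psi_i,\psi_{i+1})$ are non--zero. In this case its multiplicities along the $\alpha_i$--string through the highest weight are those of $W(\psi_i,\psi_{i+1})$, multiplied by $\dim H(\psi)/\dim H(\psi_i,\psi_{i+1})$.
\end{theom}

It follows that for every $n\geq2$ the character depends on the support, even after division by $\dim H(\psi)$. We do not determine the full character of $W(\psi)$ for $n\geq3$, nor that of $W(\varphi,0)$ when $\g$ has rank at least two.

Sections~\ref{section2} and~\ref{section3} introduce the superalgebras and their highest weights. Weyl modules and spin modules are defined in Section~\ref{section4} and compared in Section~\ref{section5}. Section~\ref{section6} contains the results on $\q(n)$. The computation for $\fsl_2$ with $\kappa=0$ is postponed to Section~\ref{section7}.

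\section{The Lie superalgebras}\label{section2}
\subsection{Notation and basic results}
We work over $\C$. Modules are $\Z/2\Z$--graded, and we do not distinguish a module from its parity shift.

Let $\g=\n^-\oplus\h\oplus\n^+$ be a simple Lie algebra with a non--degenerate invariant symmetric form $(\cdot,\cdot)$, and put $\bo=\h\oplus\n^+$. Let $\Phi^+$ be the set of positive roots, $\alpha_i$ the simple roots and $e_i,h_i,f_i$ the Chevalley generators. Put $Q^+=\sum_i\Z_{\geq0}\alpha_i$, and let $\rho$ be half the sum of the positive roots. We set
\[
\chi_\rho=e^{\rho}\prod_{\alpha\in\Phi^+}(1+e^{-\alpha}).
\]
A $\g$--module is \emph{integrable} if it is a sum of finite--dimensional submodules. Weights and characters always refer to $\h$. Inequalities between characters are meant coefficientwise, with infinite coefficients allowed. For $\g=\fsl_2$ we write $e,h,f$ for the generators and $x=e^\rho$, so that $\chi_\rho=x+x^{-1}$.

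\subsection{The supersymmetric extension}
The Lie superalgebra $\s(\g)$ has even part $\g\oplus\C K$ and odd part $\bar\g=\{\bar X\mid X\in\g\}$. The element $K$ is central, and
\[
[X,\bar Y]=\overline{[X,Y]},\qquad[\bar X,\bar Y]=(X,Y)K .
\]

\subsection{The queer superalgebra}
For $n\geq2$ the queer superalgebra is $\q(n)=\gl_n\oplus\overline{\gl_n}$, with
\[
[X,\bar Y]=\overline{XY-YX},\qquad[\bar X,\bar Y]=XY+YX .
\]
In this case we take $\g=\fsl_n$. Traceless $2\times2$ matrices satisfy $XY+YX=\tr(XY)\mathbf 1$. Hence, with the trace form and $K=\mathbf 1$,
\begin{equation}\label{q2}
\q(2)=\s(\fsl_2)\oplus\C\bar{\mathbf 1}.
\end{equation}

From now on $\s$ denotes $\s(\g)$ or $\q(n)$. We write $\s=\s^-\oplus\s^0\oplus\s^+$ for the sums of the negative, zero and positive weight spaces. The even part $\s^0_{\bar0}$ is central in $\s^0$.

\section{The current superalgebra \texorpdfstring{$\s[t]$}{s[t]}}\label{section3}
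For a subspace $\mathfrak a\subseteq\s$ we put $\mathfrak a[t]=\mathfrak a\otimes\C[t]$, and we abbreviate $X\otimes p$ to $Xp$.

\subsection{Highest weights}
We identify a linear form $\kappa$ on $\C[t]$ with the series
\[
\kappa(u)=\sum_{k\geq0}\kappa(t^k)u^{-k-1}.
\]
The form vanishes on the ideal $(p)$ if and only if $p(u)\kappa(u)$ is a polynomial. So it vanishes on a non--zero ideal if and only if $\kappa(u)$ is rational. The largest such ideal is then generated by the monic denominator of $\kappa(u)$ in lowest terms, which we call the \emph{denominator} of $\kappa$. For a monic polynomial $P$, the function $P'/P$ corresponds to the form $p\mapsto\sum_zp(z)$, where $z$ runs over the roots of $P$ with multiplicities.

A \emph{highest weight} is a linear form $\psi$ on $\s^0_{\bar0}[t]$ which vanishes on $\s^0_{\bar0}\otimes I$ for some non--zero ideal $I$. For $\q(n)$ we write $\psi=(\psi_1,\dots,\psi_n)$, where $\psi_i(p)=\psi(E_{ii}p)$. For $\s(\g)$ we write $\psi=(\varphi,\kappa)$, where $\varphi=\psi|_{\h[t]}$ and $\kappa(p)=\psi(Kp)$.

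For a tuple $\bP=(P_i)$ of monic polynomials, let $\varphi_{\bP}$ be the form on $\h[t]$ which is given on $h_i\otimes\C[t]$ by $P_i'/P_i$. If all $P_i$ equal $D$, we write $\varphi_D$.

\subsection{Highest weight spaces}
The symmetric form $\psi([\cdot,\cdot])$ on $\s^0_{\bar1}[t]$ has finite rank $r$. Consider $\s^0[t]$--modules on which the even part acts by $\psi$. On such a module, an element of the radical of the form supercommutes with the action and has square zero. It therefore acts by zero if the module is simple.

The simple modules are thus those of a non--degenerate Clifford superalgebra on $r$ generators. Up to parity there is exactly one. We denote it by $H(\psi)$; its dimension is $2^{\lceil r/2\rceil}$. Every module on which the radical acts by zero is a direct sum of copies of $H(\psi)$.

\section{Spin modules and Weyl modules}\label{section4}
\subsection{Definition of Weyl modules}
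We will restrict modules to several subalgebras. The next lemma shows that this does not affect integrable quotients.

\begin{lem}\label{int}
Let $\mathfrak l$ be a Lie superalgebra which contains $\g$ and is integrable under the adjoint action of $\g$. Let $M$ be an $\mathfrak l$--module which is a sum of weight spaces with weights in $\lambda-Q^+$. Then the $\g$--module $M$ has a largest integrable quotient $\Int M$, and the kernel of $M\to\Int M$ is an $\mathfrak l$--submodule.
\end{lem}
\begin{proof}
Let $M'$ be the $\g$--submodule generated by those $M_\mu$ for which some Weyl group conjugate of $\mu$ lies outside $\lambda-Q^+$. Then $M'$ maps to zero in every integrable quotient. The module $M/M'$ has finitely many weights, so it is integrable. Hence $\Int M=M/M'$.

Let $E\subseteq\mathfrak l$ be a finite--dimensional $\g$--submodule. The action defines a $\g$--homomorphism $M\to\operatorname{Hom}(E,M/M')$. Its target is integrable, so it vanishes on $M'$. This means that $EM'\subseteq M'$.
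\end{proof}

\begin{defn}
Let $\s^+[t]$ act on $H(\psi)$ by zero, and let $M(\psi)$ be the $\s[t]$--module induced from $(\s^0\oplus\s^+)[t]$. The \emph{local Weyl module} and its \emph{normalized character} are
\[
W(\psi)=\Int M(\psi),\qquad\chi(\psi)=\frac{\ch W(\psi)}{\dim H(\psi)}.
\]
\end{defn}

If $\lambda=\psi|_\h$ is not dominant integral, then $W(\psi)=0$. Otherwise $W(\psi)$ is the quotient of $M(\psi)$ by the usual relations $f_i^{\lambda(h_i)+1}H(\psi)=0$, because each $f_i$ is ad--nilpotent on $\s[t]$. If $W(\psi)\neq0$, then its $\lambda$--weight space is $H(\psi)$.

\subsection{Properties of Weyl modules}
We use the following facts about the Lie algebra $\g[t]$.

\begin{thm}[\cite{CP01}, \cite{CL06}, \cite{CFK10}]\label{classical}\mbox{}
\begin{enumerate}
\item Let $\varphi\in\h[t]^*$. The module $\Int\big(U(\g[t])\otimes_{U(\bo[t])}\C_\varphi\big)$ is finite--dimensional. It is non--zero if and only if $\varphi=\varphi_{\bP}$ for some $\bP$.
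\item Let $\g=\fsl_2$ and $m\geq0$. Let $\mathbb W(m)$ be the global Weyl module, that is, the universal integrable $\g[t]$--module generated by a vector of $h$--weight $m$ which is killed by $\n^+[t]$. Its right $U(\h[t])$--action factors through $\C[\eta_1,\dots,\eta_m]^{S_m}$ via $ht^k\mapsto\sum_i\eta_i^k$. It is free over this ring, with a basis of homogeneous weight vectors whose graded character is
\[
w_m(x;q)=\sum_{i=0}^m\qbinom mi x^{m-2i}.
\]
\end{enumerate}
\end{thm}

\begin{lem}\label{length}
Let $M$ be an integrable $\s[t]$--module generated by a finite--dimensional $\s^0[t]$--submodule $H$. Suppose that $\s^+[t]H=0$ and that $\s^0_{\bar0}[t]$ acts on $H$ by $\psi$. Then $\ch M\leq\dim H\cdot\chi(\psi)$.
\end{lem}
\begin{proof}
A composition series of $H$ generates a filtration of $M$ with $\dim H/\dim H(\psi)$ steps. Each subquotient is a quotient of $W(\psi)$.
\end{proof}

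\begin{lem}\label{zero}
Let $\s=\s(\g)$. The module $W(\varphi,0)$ is finite--dimensional. It is non--zero if and only if $\varphi=\varphi_{\bP}$ for some $\bP$.
\end{lem}
\begin{proof}
Here $H(\varphi,0)=\C v$, and $v$ is killed by $\bar\bo[t]$ and $K\otimes\C[t]$. The space $U(\g[t])v\subseteq W(\varphi,0)$ is a quotient of the module in Theorem~\ref{classical}(1). Conversely, that module is a quotient of $W(\varphi,0)$ if we let $\bar\g[t]$ and $K\otimes\C[t]$ act by zero. This proves the second claim.

Since $U(\g[t])v$ is finite--dimensional and $\g$ is simple, $(\g\otimes I)v=0$ for a non--zero ideal $I$. Then $\bar\n^-\otimes I=[\bar\h,\n^-\otimes I]$ also kills $v$. So the ideal $\s\otimes I$ kills $v$, and hence the whole module. Therefore the weight spaces are finite--dimensional, and there are finitely many of them.
\end{proof}

The next proposition is our only source of lower bounds.

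\begin{prop}\label{fusion}
If $W(\psi)$ and $W(\psi')$ are finite--dimensional, then $\chi(\psi+\psi')\geq\chi(\psi)\chi(\psi')$.
\end{prop}
\begin{proof}
We may assume that both modules are non--zero. Choose a non--zero ideal $I$ such that $\g\otimes I$ kills $W(\psi)$ and $\s^0\otimes I$ kills $H(\psi)$. Since $\s^\pm\otimes I=[\h\otimes I,\s^\pm]$, the ideal $\s\otimes I$ kills $H(\psi)$, and hence $W(\psi)$. Choose $I'$ for $W(\psi')$ in the same way.

Let $a$ be a variable. We let $Xp(t)$ act on
\[
\mathcal M=W(\psi)\otimes W(\psi')\otimes\C[a]
\]
by $Xp(t+a)\otimes1+1\otimes Xp(t)$. Let $\mathcal M'$ be the $U(\s[t])\otimes\C[a]$--submodule generated by the highest weight space $H(\psi)\otimes H(\psi')\otimes\C[a]$.

Choose $a_0\in\C$ such that the ideals $\{p\mid p(t+a_0)\in I\}$ and $I'$ are coprime. By the Chinese remainder theorem, the image of $\s[t]$ in the endomorphisms of $\mathcal M/(a-a_0)\mathcal M$ contains the action on each tensor factor separately. Hence $\mathcal M'$ maps onto $\mathcal M/(a-a_0)\mathcal M$. Since $\C[a]$ is a principal ideal domain, every weight space $\mathcal M'_\mu$ is therefore free of the same rank as $\mathcal M_\mu$.

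It follows that the finite--dimensional module $\mathcal M'/a\mathcal M'$ has character $\ch W(\psi)\cdot\ch W(\psi')$. It is generated by its highest weight space $H(\psi)\otimes H(\psi')$, on which $\s^0_{\bar0}[t]$ acts by $\psi+\psi'$. Now apply Lemma~\ref{length}.
\end{proof}

\subsection{Definition of spin modules}\label{spin}
Let $\s=\s(\g)$. Fix a rational $\kappa$ with denominator $D$, and put $\ell=\deg D$ and $R=\C[t]/(D)$. The form
\[
\langle\bar Xp,\bar Yp'\rangle=(X,Y)\kappa(pp')
\]
on $\bar\g\otimes R$ is non--degenerate and $\g[t]$--invariant. Let $C$ be its Clifford algebra, with relations $bb'+b'b=\langle b,b'\rangle$.

The commutators of elements of $\bar\g\otimes R$ span a copy of the orthogonal Lie algebra inside $C$. So we obtain a Lie algebra homomorphism
\[
\sigma:\g[t]\longrightarrow C_{\bar0}\qquad\text{with}\qquad[\sigma(Z),b]=[Z,b]\quad(b\in\bar\g\otimes R).
\]

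\begin{defn}
Let $H_0$ be the simple module for the Clifford algebra of $\bar\h\otimes R$, and let $\bar\n^+\otimes R$ act on it by zero. The \emph{spin module} is the induced $C$--module
\[
S(\kappa)=\textstyle\bigwedge(\bar\n^-\otimes R)\otimes H_0 .
\]
It is an $\s[t]$--module: $\g[t]$ acts through $\sigma$, $\bar\g[t]$ acts through $C$, and $Kp$ acts by $\kappa(p)$.
\end{defn}

\subsection{Properties of spin modules}
\begin{lem}\label{vacuum}\mbox{}
\begin{enumerate}
\item Let $w$ be a vector in a $C$--module with $(\bar\n^+\otimes R)w=0$. Then $\sigma(Z)w=\varphi_D(Z)w$ for all $Z\in\h[t]$.
\item We have $\ch S(\kappa)=\dim H_0\cdot\chi_\rho^\ell$ and $\chi(\varphi_D,\kappa)\geq\chi_\rho^\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z=h_ip$. It kills $\bar\h\otimes R$ and preserves the isotropic subspaces $\bar\n^\pm\otimes R$. If $(b_k^+)$ and $(b_k^-)$ are dual bases of these subspaces, then
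\[
\sigma(Z)=\tfrac12\sum_k\big([Z,b_k^+]\,b_k^--b_k^-\,[Z,b_k^+]\big).
\]
This acts on $w$ by $\frac12\tr(Z\,|\,\bar\n^+\otimes R)=\rho(h_i)\tr(p\,|\,R)$. We have $\rho(h_i)=1$, and $\tr(p\,|\,R)$ is the sum of the values of $p$ at the roots of $D$. This proves (1).

In particular $H_0$ has weight $\ell\rho$, which gives the character of $S(\kappa)$. So $H_0$ is the highest weight space of $S(\kappa)$, and it generates $S(\kappa)$. The inequality follows from Lemma~\ref{length}.
\end{proof}

\section{Connection between Weyl modules and spin modules}\label{section5}
In this section $\s=\s(\g)$, and we keep the notation of Section~\ref{spin}. Note that $\dim H(\varphi,\kappa)=\dim H_0$ for every $\varphi$.

\begin{thm}\label{mainthm}
The module $W(\varphi,\kappa)$ is finite--dimensional, and
\begin{equation}\label{factor}
\chi(\varphi,\kappa)=\chi_\rho^{\ell}\cdot\chi(\varphi-\varphi_D,0).
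\end{equation}
It is non--zero if and only if $\varphi=\varphi_{\bP}$ and $D$ divides every $P_i$.
\end{thm}
\begin{proof}
We first prove the inequality $\leq$ in \eqref{factor}. We may assume that $W=W(\varphi,\kappa)$ is non--zero. Let $H$ be its highest weight space, and put $\lambda=\varphi|_\h$.

\emph{The filtration.} Put $\jj=\bar\g\otimes(D)$. We have $[\g[t],\jj]\subseteq\jj$. Since $\kappa$ vanishes on $(D)$, the elements of $\jj$ anticommute on $W$ with those of $\bar\g[t]$. Hence the spaces $W^k=\jj^kW$ form a decreasing chain of submodules.

The space $\bar\h\otimes(D)$ is the radical of the form on $\bar\h[t]$, so $\bar\bo\otimes(D)$ kills $H$. Therefore
\[
W^k=U(\s^-[t])\,\jj^kH=U(\s^-[t])\,\big(\bar\n^-\otimes(D)\big)^kH .
\]
So $\lambda-\mu$ has height at least $k$ for every weight $\mu$ of $W^k$. As $W$ has finitely many weights, $W^k=0$ for large $k$. Thus $\gr W=\bigoplus_kW^k/W^{k+1}$ has the same character as $W$, and it contains $H$ in degree zero.

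\emph{A second action.} The algebra $\s[t]$ acts on $\gr W$, with $\jj$ acting by zero. So $\gr W$ is a $C$--module. In addition, $\bar XDp\in\jj$ induces an odd operator $\theta(Xp)$ of degree one on $\gr W$. These operators anticommute with each other and with $\bar\g\otimes R$, and $[Z,\theta(Z')]=\theta([Z,Z'])$ for $Z,Z'\in\g[t]$.

For $Z\in\g[t]$ the operator $Z-\sigma(Z)$ commutes with $C$. Consequently
\begin{align*}
[Z-\sigma(Z),Z'-\sigma(Z')]&=[Z,Z']-\sigma([Z,Z']),\\
[Z-\sigma(Z),\theta(Z')]&=\theta([Z,Z']).
\end{align*}
Hence the assignment
\begin{equation}\label{second}
Xp\mapsto Xp-\sigma(Xp),\qquad\bar Xp\mapsto\theta(Xp),\qquad Kp\mapsto0
\end{equation}
defines a second action of $\s[t]$ on $\gr W$, and this action supercommutes with $C$. It is integrable. Indeed, for $w\in\gr W$ the space $C\,U(\g)w$, formed with the first action, is finite--dimensional and stable under both actions of $\g$.

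\emph{The upper bound.} Consider $H$ under the second action. It is killed by $\s^+[t]$, since the corresponding operators raise the original weights. It is killed by $\bar\h[t]$, since $(\bar\h\otimes(D))H=0$. By Lemma~\ref{vacuum}(1), $\h[t]$ acts on it by $\varphi-\varphi_D$. Let $N$ be the submodule generated by $H$ under the second action. By Lemma~\ref{length}, its character for that action is at most $\dim H\cdot\chi(\varphi-\varphi_D,0)$.

The space $H$ is killed by $\bar\n^+\otimes R$ and is stable under $\bar\h\otimes R$. Since the second action supercommutes with $C$, the same holds for $N$. This has two consequences. By Lemma~\ref{vacuum}(1), the original weights on $N$ exceed the new ones by $\ell\rho$. Moreover,
\[
CN=\textstyle\bigwedge(\bar\n^-\otimes R)\,N .
\]
The space $CN$ is stable under $C$ and under the operators \eqref{second}, and hence under the first action too. It contains $H$, so it contains $W/W^1$. The operators $\theta(Z)$ generate $\gr W$ from $W/W^1$, so $CN=\gr W$. We conclude that
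\[
\ch W\leq\prod_{\alpha\in\Phi^+}(1+e^{-\alpha})^{\ell}\cdot e^{\ell\rho}\cdot\dim H\cdot\chi(\varphi-\varphi_D,0).
\]
This is the required inequality. Together with Lemma~\ref{zero}, it shows that all the modules $W(\varphi,\kappa)$ are finite--dimensional.

\emph{The lower bound.} We can now apply Proposition~\ref{fusion} to the sum
\[
(\varphi,\kappa)=(\varphi_D,\kappa)+(\varphi-\varphi_D,0).
\]
With Lemma~\ref{vacuum}(2) this gives the inequality $\geq$ in \eqref{factor}. The last assertion follows from Lemma~\ref{zero}, because $\varphi_D+\varphi_{\bP}=\varphi_{D\bP}$.
\end{proof}

\subsection{Graded Weyl modules}
For $\lambda\in\h^*$ and $c\in\C$, let $W_c(\lambda)$ be the local Weyl module whose highest weight restricts to $\lambda$ on $\h$, takes the value $c$ on $K$, and vanishes in positive $t$--degrees. It is graded by the powers of $t$, with the highest weight space in degree zero. Denote its normalized graded character by $\chi_c(\lambda;q)$.

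The module $W_0(\lambda)$ has a further grading, in which $\g[t]$ has degree zero and $\bar\g[t]$ has degree one. We record it by a variable $y$ and write $\chi_0(\lambda;q,y)$.

\begin{cor}\label{graded}
For $c\neq0$ we have $\chi_c(\lambda;q)=\chi_\rho\cdot\chi_0(\lambda-\rho;q,q)$.
\end{cor}
\begin{proof}
Here $D=t$ and $R=\C$. The filtration in the proof of Theorem~\ref{mainthm} consists of graded subspaces. The algebra $C$ acts in $t$--degree zero, $\sigma$ vanishes on $\g\otimes(t)$, and $\theta(Xt^k)$ has $t$--degree $k+1$. So the upper bound in that proof holds for graded characters, with $y=q$. It is an equality because the total dimensions agree.
\end{proof}

\section{Connection between supersymmetric and queer Weyl modules}\label{section6}
We now pass from $\s(\fsl_2)$ to $\q(2)$. This needs an argument, because the restriction of $H(\psi)$ need not be semisimple. We use Theorem~\ref{thmA1}, whose proof depends only on Sections~\ref{section2}--\ref{section4}. To distinguish the two algebras, we write $\chi^{\q}$ for normalized characters over $\q(n)[t]$.

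\begin{thm}\label{queer2}
Let $\psi=(\psi_1,\psi_2)$ be a highest weight for $\q(2)[t]$. Let $D$ be the denominator of $\psi_1+\psi_2$, and put $\ell=\deg D$. Then $W(\psi)\neq0$ if and only if $\psi_1-\psi_2=P'/P$ for a monic polynomial $P$ divisible by $D$. If $P/D=\prod_z(u-z)^{m_z}$, then
\begin{equation}\label{queerchar}
\chi^{\q}(\psi)=(x+x^{-1})^{\ell}\prod_{z\in\C}F_{m_z}.
\end{equation}
\end{thm}
\begin{proof}
Put $\s=\s(\fsl_2)\subset\q(2)$, as in \eqref{q2}. The restriction of $\psi$ to $\s^0_{\bar0}[t]$ is $(\varphi,\kappa)$, where $\kappa=\psi_1+\psi_2$ and $\varphi(hp)=(\psi_1-\psi_2)(p)$.

The two superalgebras have the same negative part. So $M(\psi)$, viewed as an $\s[t]$--module, is induced from the restriction of $H(\psi)$. By Lemma~\ref{length} we get $\chi^{\q}(\psi)\leq\chi(\varphi,\kappa)$. Theorems~\ref{mainthm} and~\ref{thmA1} now show that $W(\psi)$ is finite--dimensional, that the condition on $\psi$ is necessary, and that $\leq$ holds in \eqref{queerchar}.

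Suppose that $\psi$ satisfies the condition. Taking partial fractions, we write $\psi=\sum_z\psi^z$, where $\psi^z$ has no pole other than $z$. Each $\psi^z$ satisfies the condition, and the right hand side of \eqref{queerchar} is the product of the corresponding expressions for the $\psi^z$. By Proposition~\ref{fusion}, it suffices to prove $\geq$ when $\psi\neq0$ has a single pole $z$. Then $P=(u-z)^d$ with $d\geq1$, and
\[
\psi_1=\tfrac12\Big(\kappa+\frac d{u-z}\Big),\qquad\psi_2=\tfrac12\Big(\kappa-\frac d{u-z}\Big).
\]

Assume first that $\ell\geq1$. Then $\psi_1$ and $\psi_2$ vanish on the ideal $(D)$, so $\bar h\otimes(D)$ kills $H(\psi)$. Hence $H(\psi)$ restricts to a direct sum of copies of $H(\varphi,\kappa)$, and $M(\psi)$ restricts to the corresponding sum of copies of $M(\varphi,\kappa)$. By Lemma~\ref{int} we obtain $\chi^{\q}(\psi)=\chi(\varphi,\kappa)$, as required.

Assume now that $\ell=0$, that is, $\kappa=0$. Consider the subalgebra
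\[
\mathfrak k=\s[t]\oplus\big(\bar{\mathbf 1}\otimes(t-z)\C[t]\big),\qquad\q(2)[t]=\mathfrak k\oplus\C\bar{\mathbf 1}.
\]
We have $[\bar h,\bar h]=[\bar{\mathbf 1},\bar{\mathbf 1}]=2\cdot\mathbf 1$ and $[\bar h,\bar{\mathbf 1}]=2h$. So $\psi$ vanishes on the brackets of odd elements of weight zero in $\mathfrak k$. It therefore defines a one--dimensional module for the part of $\mathfrak k$ of non--negative weight. Let $M_0$ be the induced $\mathfrak k$--module.

The restriction of $M_0$ to $\s[t]$ is $M(\varphi,0)$. By Lemma~\ref{int} and Theorem~\ref{thmA1}, $\Int M_0$ is a $\mathfrak k$--module with character $F_d$. Hence the $\q(2)[t]$--module
\begin{equation}\label{induced}
U(\q(2)[t])\otimes_{U(\mathfrak k)}\Int M_0=\Int M_0\oplus\bar{\mathbf 1}\cdot\Int M_0
\end{equation}
has character $2F_d$. It is generated by its two--dimensional highest weight space, on which the even Cartan currents act by $\psi$. Lemma~\ref{length} gives $\chi^{\q}(\psi)\geq F_d$.
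\end{proof}

The graded local Weyl modules are those with $\psi_i=\lambda_i/u$. The polynomials $F_d(x;q,y)$ in the next statement are defined in \eqref{Fqy}.

\begin{cor}\label{queergraded}
Let $\psi=(\lambda_1/u,\lambda_2/u)$, where $d=\lambda_1-\lambda_2$ is a positive integer. The graded character of $W(\psi)$ is
\[
\begin{cases}
2\,(x+x^{-1})\,F_{d-1}(x;q,q),&\text{if }\lambda_1+\lambda_2\neq0,\\
2\,F_d(x;q,1),&\text{if }\lambda_1+\lambda_2=0.
\end{cases}
\]
\end{cor}
\begin{proof}
In both cases $\dim H(\psi)=2$. In the first case, the proof above identifies $W(\psi)$ with $W_{\lambda_1+\lambda_2}(d\rho)$ as a graded $\s(\fsl_2)[t]$--module. We apply Corollary~\ref{graded} and Theorem~\ref{thmA1}. In the second case $W(\psi)$ is the module \eqref{induced}, by comparison of dimensions, and $\bar{\mathbf 1}$ has degree zero.
\end{proof}

\subsection{Consequences in arbitrary rank}
\begin{thm}\label{queern}
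Let $\psi$ be a highest weight for $\q(n)[t]$, and put $\lambda=\psi|_\h$. Then $W(\psi)\neq0$ if and only if $W(\psi_i,\psi_{i+1})\neq0$ for $1\leq i<n$. In this case
\[
\sum_{k\geq0}\dim W(\psi)_{\lambda-k\alpha_i}\;x^{\lambda(h_i)-2k}=\dim H(\psi)\cdot\chi^{\q}(\psi_i,\psi_{i+1}).
\]
\end{thm}
\begin{proof}
Put $\s=\q(n)$, and let $\q_i\cong\q(2)$ be the subalgebra in rows and columns $i,i+1$. The form on $\s^0_{\bar1}[t]$ is the orthogonal sum of the $n$ forms defined by the $\psi_j$. So $H(\psi)$ restricts to a direct sum of copies of $H(\psi_i,\psi_{i+1})$. As a $\q_i[t]$--module,
\[
M_i=\bigoplus_{k\geq0}M(\psi)_{\lambda-k\alpha_i}
\]
is the corresponding sum of copies of $M(\psi_i,\psi_{i+1})$.

Let $N_i$ be the kernel of $M_i\to\Int M_i$, formed for the copy of $\fsl_2$ in $\q_i$. By Lemma~\ref{int} it is stable under $(\q_i+\s^0)[t]$. The currents of the other positive roots kill it for weight reasons. Hence
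\[
N=\sum_iU(\s^-[t])N_i
\]
is a submodule of $M(\psi)$, and it maps to zero in $W(\psi)$. If $W(\psi_i,\psi_{i+1})=0$ for some $i$, then $N$ contains $H(\psi)$, so $W(\psi)=0$.

Otherwise the weights of each $N_j$ lie in $\lambda-\alpha_j-Q^+$. Hence $N\cap M_i=N_i$ for all $i$. On $M(\psi)/N$ each $f_i$ acts nilpotently on $H(\psi)$, and therefore locally nilpotently. So $M(\psi)/N$ is integrable and equals $W(\psi)$. Its $\alpha_i$--string through $\lambda$ is $M_i/N_i=\Int M_i$, which gives the formula.
\end{proof}

\begin{rem}
For $m\geq1$ the coefficient of $x^{m-2}$ in $F_m$ is $2m-1$. Take $\psi=(P'/P,0,\dots,0)$ with $\deg P=d\geq3$. The ratio $\dim W(\psi)_{\lambda-\alpha_1}/\dim H(\psi)$ is $d$ if $P$ has distinct roots, and it is $2d-2$ if $P=u^d$. So for every $n\geq2$ the normalized character depends on the support.
\end{rem}

\subsection{Summary of the results}
Let $p_m=F_m|_{x=1}$, so that $p_0=1$, $p_1=2$ and $p_m=2p_{m-1}+p_{m-2}$. Let $W(\psi)$ be a non--zero local Weyl module for $\q(2)[t]$, with $\ell$ and $m_z$ as in Theorem~\ref{queer2}. Let $\ell_i$ be the degree of the denominator of $\psi_i$.

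$\bullet$ In general,
\[
\dim W(\psi)=2^{\lceil(\ell_1+\ell_2)/2\rceil+\ell}\prod_zp_{m_z}.
\]

$\bullet$ If $\psi_i=\lambda_i/u$, with $d=\lambda_1-\lambda_2\geq1$ and $\lambda_1+\lambda_2\neq0$, then
\[
\dim W(\psi)=4p_{d-1}=4,\ 8,\ 20,\ 48,\ 116,\dots
\]

$\bullet$ If $\psi_i=\lambda_i/u$, with $d=\lambda_1-\lambda_2\geq1$ and $\lambda_1+\lambda_2=0$, then
\[
\dim W(\psi)=2p_d=4,\ 10,\ 24,\ 58,\ 140,\dots
\]

\section{Proofs for the type \texorpdfstring{$A_1$}{A1}}\label{section7}
It remains to treat $\s=\s(\fsl_2)$ with $\kappa=0$. With $w_m$ as in Theorem~\ref{classical}, put
\begin{equation}\label{Fqy}
F_d(x;q,y)=\sum_{0\leq j\leq d/2}y^jq^{\binom j2}\qbinom{d-j}{j}\,w_{d-2j}(x;q).
\end{equation}
Since $w_m(x;1)=(x+x^{-1})^m$, Pascal's rule gives $F_d(x;1,1)=F_d$.

\begin{thm}\label{thmA1}
For $P=\prod_z(u-z)^{m_z}$ we have $\chi(\varphi_P,0)=\prod_zF_{m_z}$. Moreover $\chi_0(d\rho;q,y)=F_d(x;q,y)$ for all $d\geq0$.
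\end{thm}

\subsection{Square factors of a polynomial}
Let $d=\deg P$, $0\leq j\leq d/2$ and $m=d-2j$. Define
\[
B_j(P)=\C[\xi_1,\dots,\xi_j]^{S_j}\otimes\C[\eta_1,\dots,\eta_m]^{S_m}\big/(r_1,r_2,\dots),
\]
where
\[
r_k=2\sum_{i=1}^j\xi_i^k+\sum_{i=1}^m\eta_i^k-\sum_zm_zz^k .
\]
By Newton's identities, this is the coordinate ring of the finite scheme of factorizations $P=A^2A_1$, with $A$ and $A_1$ monic of degrees $j$ and $m$.

\begin{lem}\label{squares}\mbox{}
\begin{enumerate}
\item The graded algebra $B_j(u^d)$ has Hilbert series $\qbinom{d-j}j$.
\item We have $\dim B_j(P)=\sum\prod_z\binom{m_z-j_z}{j_z}$. The sum runs over all families of integers $0\leq j_z\leq m_z/2$ with $\sum_zj_z=j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P=u^d$. The series
\[
\prod_i(1-s\xi_i)\prod_i(1-s\eta_i)\cdot\sum_{k\geq1}r_ks^k
\]
is a polynomial in $s$ of degree at most $j+m$. So for $k>j+m$, the element $r_k$ lies in the ideal generated by $r_1,\dots,r_{k-1}$. Hence $B_j(u^d)$ is defined by $r_1,\dots,r_{j+m}$ alone.

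It is a finite--dimensional quotient of a polynomial ring in $j+m$ variables, of degrees $1,\dots,j,1,\dots,m$. Therefore $r_1,\dots,r_{j+m}$ is a regular sequence, and the Hilbert series is $\qbinom{j+m}j$. This proves (1).

For general $P$, the closed points of the scheme are given by $A=\prod_z(u-z)^{j_z}$. By Hensel's lemma, a monic polynomial over an Artinian local $\C$--algebra factors uniquely according to the roots of its reduction. The equation $P=A^2A_1$ then splits into one equation for each $z$. So the local ring at the point $(j_z)$ is $\bigotimes_zB_{j_z}\big((u-z)^{m_z}\big)$. After a translation of $u$ in each factor, (2) follows from (1).
\end{proof}

\subsection{Proof of Theorem~\ref{thmA1}}
\begin{proof}
Let $v$ be the generator of $M(\varphi_P,0)$, and put $N_j=\bigwedge^j(\bar f\otimes\C[t])\,v$. This space has $h$--weight $m=d-2j$. We have $[e,\bar f]=\bar h$, and $\bar h\otimes\C[t]$ kills $v$ and anticommutes with $\bar f\otimes\C[t]$. Hence $\n^+[t]N_j=0$.

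Identify $N_j$ with the antisymmetric polynomials in $\xi_1,\dots,\xi_j$, where the exponents record the powers of $t$. Then $N_j$ is free of rank one over $\C[\xi_1,\dots,\xi_j]^{S_j}$, on a generator of degree $\binom j2$. The element $ht^k$ acts on it as multiplication by
\[
\sum_zm_zz^k-2\sum_i\xi_i^k .
\]

By the Poincar\'e--Birkhoff--Witt theorem, there is an isomorphism of $\g[t]$--modules
\[
M(\varphi_P,0)\cong\bigoplus_{j\geq0}U(\g[t])\otimes_{U(\bo[t])}N_j .
\]
By Lemma~\ref{int}, we may compute $\Int$ one summand at a time. A summand with $m<0$ contributes zero. For $m\geq0$, the universal property of the global Weyl module shows that the contribution is
\[
\mathbb W(m)\otimes_{U(\h[t])}N_j\cong\mathbb W(m)\otimes_{\C[\eta_1,\dots,\eta_m]^{S_m}}B_j(P).
\]
By Theorem~\ref{classical}(2), its character is $(x+x^{-1})^m\dim B_j(P)$. We sum over $j$ and use Lemma~\ref{squares}(2) to obtain $\prod_zF_{m_z}$.

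For $P=u^d$, the last isomorphism is graded up to the shift $\binom j2$, and the $j$--th summand has $y$--degree $j$. Lemma~\ref{squares}(1) then gives \eqref{Fqy}.
\end{proof}

\end{document}
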